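# Divisions and accounts in networked teams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Workers with complementary efforts produce a joint output. A principal credits the output to $K$ *accounts* and pays the workers in shares of these accounts. We solve her joint choice of whom to hire, what to measure, and how to pay. For any weighted network of pairwise complementarities, we find the exact frontier between output and the wage bill. It is attained by a *multidivisional* firm: $K$ copies of the team that is optimal under a single equity scheme, with output that crosses divisions split equally. For technologies with unequal productivities and complementarities among up to $r$ workers, we determine the number of accounts needed to reach any target, up to an additive constant depending only on $r$ and the labor share. Identical divisions therefore match any other organization once they are given a constant number of extra accounts. Divisions of bounded size do nearly as well, which yields an approximation scheme for the design problem.

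## 1. Introduction

Large firms keep separate accounts for products, regions, or functions, and they pay people on the results of those accounts. When output is produced jointly, no account cleanly measures anyone's contribution. This is the metering problem of Alchian and Demsetz (1972). How should a firm that can keep only a limited number of accounts draw them up? How many does it need?

Dasaratha, Golub, and Shah (2023), henceforth DGS, solve the incentive problem for a networked team with one contractible outcome. They show that optimal equity is balanced across neighborhoods and concentrated on a tight-knit group. In their Section 6.2 they ask how a principal would use several signals, such as the results of organizational units. Their later paper gives necessary conditions for general technologies but keeps performance one-dimensional, and it again raises the multidimensional case (Dasaratha, Golub, and Shah, 2024).

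We answer this question for a principal who chooses the signals and can hire several workers in each role. She can credit any success to any of $K$ accounts, depending on which workers produced it, and can give any worker shares in any accounts. Functional departments, overlapping teams, and managers with stakes in many units are all feasible. With several accounts, a worker's effort also affects which account receives the credit, so the effort game need not have strategic complements or concave payoffs. Our results concern the global optimum.

### Pairwise complementarities.

In the DGS technology we compute the least wage bill for every level of performance and every $K\ge2$ (Theorem 1). The minimum is attained by $K$ identical divisions, each paid on its own account. When the principal maximizes the probability of success, every optimum has a divisional form. No worker holds two accounts, and each worker's neighbors hold the same weighted equity in *every* division.

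### General technologies.

We then allow arbitrary weights on collaborations of up to $r$ workers. We define a number $\kappa$ by a program that involves no signals, contracts, or equilibria. The number of accounts needed to reach a target equals $\kappa$ up to an additive constant (Theorem 2). The constant is independent of the number of roles, the weights, and the scale of the firm. For example, with any pairwise technology and any individual productivities, $K+10$ identical divisions reach every success probability that any organization with $K$ accounts can reach.

### Implications.

When the probability of success is linear in performance, $K$ accounts multiply the effective strength of complementarities by exactly $(K+1)/2$. For general technologies, little is lost by using divisions whose size is bounded independently of the number of roles (Theorem 3). A nearly optimal organization can therefore be found in polynomial time, although exact optimization is NP-hard.

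### Literature

The model builds on Holmström (1982), Ballester, Calvó-Armengol, and Zenou (2006), and DGS. Claveria-Mayol, Milán, and Oviedo-Dávila (2024) study incentive pay with peer effects. Dütting, Ezra, Feldman, and Kesselheim (2023) and Zuo (2024) study the computation of team contracts for a given performance measure.

Two papers on the design of monitoring are close to this one. Li and Yang (2020) let a principal sort performance data into a limited number of categories, and our accounts are categories in their sense. Halac, Kremer, and Winter (2024) partition agents into monitoring teams and find that optimal teams resemble one another. Their result is driven by the requirement that working be the unique outcome. Ours is driven by the complementarities in production.

The choice between multidivisional and functional firms goes back to Chandler (1962). Incentive-based comparisons include Holmström and Tirole (1991), Maskin, Qian, and Xu (2000), Besanko, Régibeau, and Rockett (2005), and Dessein, Garicano, and Gertner (2010). These papers compare particular forms, whereas we optimize over all organizations with a given number of accounts. Theorem 2 has the form of the comparison in Bulow and Klemperer (1996): a simple design with a few more resources matches the optimal one.

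Three of our tools have familiar sources. The quadratic program in Section 3 is that of Motzkin and Straus (1965). The exchange argument in Lemma 2 is of the kind used by Fujishige (1980). The proof of Theorem 3 adapts the grid approximation of polynomials on a simplex (Bomze and de Klerk, 2002; de Klerk, Laurent, and Parrilo, 2006).

## 2. Model

There is a finite set $T$ of *roles*. The principal (she) may hire any finite number of workers in each role. Worker $i$ (he) chooses a hidden effort $a_i\ge0$ at cost $a_i^2/2$. Let $A_\tau$ be the total effort in role $\tau$. Team performance is

$$Y=F(A)=\sum_e w_e\prod_{\tau\in e}A_\tau .$$

The sum runs over *tasks*, which are nonempty sets of at most $r$ roles, where $r\ge2$. The weights $w_e$ are nonnegative and not all zero. The *network model* is the DGS technology

$$F(A)=\sum_\tau A_\tau+\frac\beta2A^\top GA,$$

where $\beta>0$ and $G\neq0$ is symmetric and nonnegative with zero diagonal.

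The project yields $1$ with probability $P(Y)$ and $0$ otherwise. The function $P:[0,\infty)\to[0,1)$ is strictly increasing, concave, and twice differentiable, with $P(0)=0$.

A *crew* $g$ is a set of workers that fills each role of some task $e$ exactly once. Its contribution is $Y_g=w_e\prod_{i\in g}a_i$, so $Y=\sum_gY_g$. A success is due to crew $g$ with probability $Y_g/Y$. For instance, if crews make independent discoveries at Poisson rates $Y_g$ and the first discovery before time $1$ completes the project, this holds with $P(Y)=1-\exp(-Y)$.

An *organization with $K$ accounts* consists of a workforce and two further choices.

- An *accounting rule* $\theta_{gk}\ge0$, with $\sum_k\theta_{gk}\le1$. A success due to $g$ is credited to account $k$ with probability $\theta_{gk}$. Any remaining successes are kept by the principal.
- *Shares* $\sigma_{ik}\ge0$, with $\sum_i\sigma_{ik}\le1$. Worker $i$ receives $\sigma_{ik}$ when account $k$ is credited.

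Writing $Y^k=\sum_g\theta_{gk}Y_g$, worker $i$'s payoff is

$$U_i=\frac{P(Y)}{Y}\sum_k\sigma_{ik}Y^k-\frac{a_i^2}{2},$$

where the first term is zero if $Y=0$. The DGS model is the case $K=1$, $\theta\equiv1$.

An organization is *multidivisional* if its workforce consists of identical divisions, one per account. Each division has at most one worker in each role, and each worker holds shares only in his own division's account.

### 2.1. Objectives

An organization *attains* $(y,W)$ if it has a pure Nash equilibrium with performance $y$ and expected total pay at most $W$. Since pay comes out of output, we restrict attention to $0<W\le P(y)$. We study the whole set of attainable pairs. This covers both DGS objectives: the *success probability* $P(y)$ and the *residual profit* $P(y)-W$.

Given $y>0$, we write

$$p=P(y),\qquad q=\frac py,\qquad \varepsilon=1-\frac{P'(y)}{q}\in[0,1),\qquad R=\min\{\|A\|:F(A)=y\},$$

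where $\|\cdot\|$ is the $\ell_1$ norm. Thus $R$ is the least total effort that produces $y$. We measure contributions in units of success probability by setting

$$f=qF,\qquad f_e(A)=qw_e\prod_{\tau\in e}A_\tau,\qquad f_g=qY_g .$$

### 2.2. Discussion of modeling assumptions

The accounting rules include every way of splitting $Y$ into nonnegative parts that are affine in each worker's effort. Indeed, a multi-affine polynomial that is nonnegative on the orthant has nonnegative coefficients: send the variables of one monomial to infinity and set the others to zero. Given the signal, shares describe every contract with limited liability that pays out of credited output.

The principal may select among pure equilibria, as in Dasaratha, Golub, and Shah (2024). Our impossibility results hold for every pure equilibrium, and our constructions check all deviations.

The freedom to hire several workers in a role is worthless in the DGS model, where two such workers can be merged into one. It matters with several accounts. Section 6.1 considers a fixed workforce.

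## 3. Pairwise complementarities: The optimal firm is multidivisional

### 3.1. Equilibrium conditions

The following conditions hold for every technology. At an effort profile with performance $y>0$, define

$$p_k=\sum_g\theta_{gk}f_g,\qquad z_{ik}=\sum_{g\ni i}\theta_{gk}f_g,\qquad D_i=\sum_{g\ni i}f_g,\qquad N_{ik}=z_{ik}-\frac{\varepsilon p_kD_i}{p}.$$

Here $p_k$ is the probability that account $k$ is credited, and $z_{ik}$ is the part of it that involves worker $i$. The negative term in $N_{ik}$ reflects crowding out: when $P$ is concave, some of $i$'s successes displace successes of other crews.

**Proposition 1.**

*(a) In any equilibrium with $y>0$, every worker satisfies*

$$a_i^2=\sum_k\sigma_{ik}N_{ik}.\tag{1}$$

*(b) Suppose $a_i>0$, worker $i$ holds only account $k$, equation (1) holds for him, and $z_{ik}/D_i\ge p_k/p$. Then $a_i$ is a best response.*

All proofs are in Appendix A.

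### 3.2. The frontier and the balance conditions

Consider the network model, and let

$$c=\max\{\mu^\top G\mu:\ \mu\ge0,\ \|\mu\|=1\}.$$

Call a maximizer an *optimal team*. It satisfies $(G\mu)_\tau\le c$ for all $\tau$, with equality on its support. Up to scale, optimal teams are the optimal equity allocations of DGS. If $G$ is unweighted with clique number $\omega$, then $c=1-1/\omega$, and equal weights on a maximum clique form an optimal team.

In this model $R$ solves $R+\beta cR^2/2=y$. Put

$$b=\frac{q\beta c}{2},\qquad d=2-\frac Ry,\qquad W_K(y)=R^2\max\left\{\frac1{2K-\varepsilon d},\ \frac{1-b}{K-\varepsilon d}\right\}.$$

Equivalently, $W_K(y)$ is the unique solution $W$ of

$$R^2=(K-\varepsilon d)W+\min\{KW,\ bR^2\}.\tag{2}$$

**Theorem 1.** *In the network model, let $K\ge2$.*

*(a) **Frontier.** A pair $(y,W)$ with $0<W\le P(y)$ is attainable with $K$ accounts if and only if $W\ge W_K(y)$.*

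*(b) **Identical divisions.** For any optimal team $\mu$, every attainable pair is attained by a multidivisional organization in which each division has shares $\mu$. Credit for a crew that spans two divisions is split equally between them.*

*(c) **Balance within and across divisions.** The success probability has a maximum. In every organization that attains it, each paid worker holds exactly one account, so the paid workers form $K$ divisions. A paid worker with share $\sigma_i$ exerts effort $\sigma_iR/K$. For every paid worker $i$ and every division $k$, including those to which $i$ does not belong,*

$$\sum_{j\in\text{division }k}G_{\tau(i)\tau(j)}\,\sigma_j=c,$$

*where $\tau(i)$ denotes the role of $i$.*

Both objectives now reduce to problems in one variable. The success probability is maximized at the largest $y$ with $W_K(y)=P(y)$, and the residual profit is maximized by maximizing $P(y)-W_K(y)$. The best composition of a division depends on neither $K$, $\beta$, $P$, nor the objective.

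#### 3.2.1. Intuition for Theorem 1

Suppose $P$ is linear, so that $\varepsilon=0$. By (1), a worker's squared effort equals his share times the credit he helps to generate. Shares in an account sum to at most one. By Cauchy–Schwarz, the squared total effort that an account induces is therefore at most the sum of its holders' credits.

A unit of credit enters this sum once if one member of the crew holds the account, and twice if both do. The principal thus wants complementary workers in the same account. She also wants different accounts to be complementary, because output across accounts adds to performance and supplies further credit. The constant $c$ limits both kinds of complementarity, and copies of an optimal team reach both limits at once. The proof shows that neither cross-holdings nor crowding out can improve on this.

## 4. General technologies: How many accounts a firm needs

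With unequal productivities or larger crews, the best use of credit depends on the role. The following program describes that choice.

**Definition.** A *template* for $(y,W)$ is a vector $A\ge0$ with $F(A)=y$, together with credits $t_{\tau e}\ge0$ for $\tau\in e$, such that

$$\sum_{\tau\in e}t_{\tau e}\le f_e(A)\ \text{ for each task }e,\qquad \sum_{\tau,e}t_{\tau e}\le W .$$

Let $Z_\tau=\sum_{e\ni\tau}t_{\tau e}$. The *load* of the template is $\sum_\tau A_\tau^2/Z_\tau$, where $0/0=0$ and $a/0=\infty$ for $a>0$. Let $\kappa=\kappa(y,W)$ be the least load of a template.

A template divides each task's output among its participants. Ignoring crowding out, role $\tau$ then needs shares totaling $A_\tau^2/Z_\tau$, and each account supplies one unit of shares.

Some template has finite load: take $t_{\tau e}$ proportional to $f_e(A)/|e|$ and drop unproductive roles. By Cauchy–Schwarz, every load is at least $\|A\|^2/W$. Since the load is lower semicontinuous, its minimum is attained and is positive.

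**Theorem 2.** *Consider any technology with tasks of size at most $r$, and any $(y,W)$ with labor share $s=W/P(y)\in(0,1]$. Let $C_2=8$ and $C_r=(16r)^{r/2}$ for $r\ge3$.*

*(a) Every organization that attains $(y,W)$ has at least $\kappa(y,W)-C_r/s$ accounts.*

*(b) For every integer $M\ge\kappa(y,W)+r$, a multidivisional organization with $M$ divisions attains $(y,W)$.*

*In particular, if any organization with $K$ accounts attains $(y,W)$, then so does a multidivisional organization with $K+r+\lceil C_r/s\rceil$ divisions.*

The match involves no loss of performance and no increase in pay. For the success probability objective we take $s=1$, so the number of extra accounts depends only on $r$.

Part (a) is the harder half. A template uses each unit of credit once, while an organization can use it up to $r$ times by giving a whole crew the same account. This might seem to save a factor of $r$ in the number of accounts. But if much of the output arose inside single accounts, some small group would be highly productive by itself. Copying that group would then give a template with small load. So when $\kappa$ is large, at most $C_rp/\kappa$ of the credit is used repeatedly. Lemma 2 shows that a unit of extra credit saves at most $\kappa/W$ accounts, and multiplying the two bounds gives $C_r/s$.

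Optimal templates satisfy a balance condition of their own. The marginal value of credit to role $\tau$ is $(A_\tau/Z_\tau)^2$, so a task's credit goes only to those participants for whom this number is largest. Among roles that share the credit for a task, the required shares $A_\tau^2/Z_\tau$ are therefore proportional to efforts. This extends the DGS proportionality of efforts and shares to arbitrary technologies.

## 5. Implications

### 5.1. Varying the number of accounts

**Corollary 1.** *In the network model, let $K\ge2$ and $\alpha\beta c(K+1)<2$, and put*

$$R_K=\frac{K\alpha}{1-\frac{K+1}{2}\alpha\beta c},\qquad y_K=R_K+\frac{\beta c}{2}R_K^2 .$$

*If $P(Y)=\alpha Y$ on $[0,y_K]$, then the highest attainable performance is $y_K$, and total effort at the optimum is $R_K$.*

At $K=1$ the formula gives the DGS solution. Additional accounts raise direct incentives by the factor $K$ and spillovers by the factor $(K+1)/2$. A worker's account receives all of his synergy with his own division and half of his synergy with each of the others.

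**Example 1.** Take three roles with all links of weight one, so that $c=2/3$. Let $\alpha\beta=0.6$, with $\alpha$ small enough for $P$ to be linear on the relevant range.

| Organization | Accounts | Total effort |
|---|---|---|
| One team with optimal equity | 1 | $5\alpha/3$ |
| Three stand-alone copies of that team | 3 | $5\alpha$ |
| One account per role, joint output split equally | 3 | $7.5\alpha$ |
| Three identical divisions (optimal) | 3 | $15\alpha$ |

### 5.2. The size of divisions

An optimal team can be as large as the network. Nearly optimal divisions can always be small.

**Theorem 3.** *There is a constant $C_r'$, depending only on $r$, with the following property. Let $\zeta\in(0,1)$ and let $m\ge C_r'/(s\zeta)^2$ be an integer. Then some template for $(y,W)$ has load at most $(1+\zeta)\kappa$ and an effort vector proportional to a nonnegative integer vector whose entries sum to at most $m$. Consequently, $(y,W)$ is attained by $\lceil(1+\zeta)\kappa\rceil+r$ identical divisions with at most $m$ workers each.*

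There are at most $(|T|+1)^m$ such integer vectors. For each one, the scale is determined by $F(A)=y$, and the best credits solve a convex program whose size depends only on $m$ and $r$. Enumeration therefore gives a polynomial-time approximation scheme for $\kappa$ when $r$ and $s$ are fixed.

Exact computation is NP-hard. In the network model, $A=R\mu$ with credits $t_{\tau e}=sf_e/|e|$ gives $Z_\tau=W\mu_\tau$. Hence $\kappa=R^2/W$, which determines the clique number of an unweighted network.

## 6. Discussion

### 6.1. A fixed workforce

Suppose the workers are given, as in DGS, and treat each as a separate role. Every organization of this workforce is an organization in our model. So the lower bounds in Theorems 1(a) and 2(a) hold for every fixed workforce and every given system of accounts.

In the network model, the maximal success probability of Theorem 1 is attained if and only if the network contains $K$ optimal teams with disjoint supports whose average is also an optimal team. Necessity follows from Theorem 1(c). For sufficiency, such teams satisfy $(G\mu_k)_i=c$ for every $k$ and every member $i$ of any of them, which is all that the construction uses. We do not characterize the optimum when a shortage of workers makes this condition fail.

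### 6.2. Scope of the results

Outside the network model, we prove optimality of identical divisions only up to the additive constant in Theorem 2. Other forms may come equally close, and we do not know the best constant. Quadratic effort costs are used throughout, since they let us divide a worker's effort among accounts without changing the total shares he needs.

## Appendix A. Proofs

**Proof of Proposition 1.** *Part (a).* If $a_i=0$, both sides of (1) vanish. Otherwise $\partial U_i/\partial a_i=0$. The derivative of $P(Y)/Y$ at $y$ is $-\varepsilon q/y$. Also $qa_i\,\partial_iY^k=z_{ik}$ and $qa_i\,\partial_iY=D_i$. Multiplying the first-order condition by $a_i$ gives (1).

*Part (b).* Equation (1) implies $z_{ik}>0$. Put $\rho=z_{ik}/D_i$. As $a_i$ varies, $Y$ and $Y^k$ are affine in it, and $Y^k=\rho(Y-Y_0)$ for a constant $Y_0$. The hypothesis $\rho\ge p_k/p$ says that $Y_0\ge0$. Since $Y^k\ge0$, every deviation has $Y\ge Y_0$.

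The worker's expected pay is $\sigma_{ik}\rho\,(1-Y_0/Y)P(Y)$. The second derivative of $(1-Y_0/Y)P(Y)$ is

$$\Big(1-\frac{Y_0}{Y}\Big)P''(Y)+\frac{2Y_0}{Y^3}\big(YP'(Y)-P(Y)\big),$$

which is nonpositive for $Y\ge Y_0$. So $U_i$ is concave in $a_i$, and the first-order condition is sufficient. ∎

The next lemma turns an arbitrary organization into $K$ fractional divisions. Fix an equilibrium with $y>0$. For each account with $\bar\sigma_k=\sum_i\sigma_{ik}>0$, replace $\sigma_{ik}$ by $\sigma_{ik}/\bar\sigma_k$ and $\theta_{gk}$ by $\bar\sigma_k\theta_{gk}$. If $\bar\sigma_k=0$, set $\theta_{gk}=0$. Payoffs are unchanged, and the wage bill is now $\sum_kp_k$.

Write $u^+=\max\{u,0\}$. For $a_i>0$ let

$$\pi_{ik}=\frac{\sigma_{ik}N_{ik}^+}{\sum_l\sigma_{il}N_{il}^+},$$

and let $\pi_{ik}=0$ if $a_i=0$. By (1), the denominator is at least $a_i^2$. Let $x_k$ be the vector whose entry $\tau$ is the sum of $\pi_{ik}a_i$ over workers in role $\tau$, so that $\sum_kx_k=A$. Define

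$$X_k=\|x_k\|,\qquad z_k=\sum_i\pi_{ik}z_{ik},\qquad d_k=\frac1p\sum_i\pi_{ik}D_i,\qquad n_{gk}=\sum_{i\in g}\pi_{ik},$$

$$\widehat Z_\tau=\sum_{i:\tau(i)=\tau}\ \sum_k\pi_{ik}z_{ik},\qquad H(x)=\tfrac12x^\top\nabla^2f(A)\,x .$$

**Lemma 1.** *For every $k$:*

*(i) $X_k^2\le z_k-\varepsilon p_kd_k$;*

*(ii) $z_k\le rp_k$ and $z_k\le p_k+\Delta_k$, where $\Delta_k:=\sum_g\theta_{gk}f_g(n_{gk}-1)^+\le H(x_k)$.*

*Moreover, (iii) $\sum_\tau A_\tau^2/\widehat Z_\tau\le K$.*

*Proof.* If $\pi_{ik}>0$, then $N_{ik}>0$ and

$$(\pi_{ik}a_i)^2\le\sigma_{ik}\cdot\pi_{ik}N_{ik}.\tag{3}$$

Taking square roots, summing over $i$, and applying Cauchy–Schwarz gives

$$X_k^2\le\Big(\sum_{i:\pi_{ik}>0}\sigma_{ik}\Big)\sum_i\pi_{ik}N_{ik}\le z_k-\varepsilon p_kd_k.\tag{4}$$

This is (i). Since $N_{ik}\le z_{ik}$, (3) also gives $(\pi_{ik}a_i)^2/(\pi_{ik}z_{ik})\le\sigma_{ik}$ whenever $\pi_{ik}>0$. Sum over these $i$ and $k$, and apply Cauchy–Schwarz within each role, to obtain (iii).

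We have $z_k=\sum_g\theta_{gk}f_gn_{gk}$, which gives the two bounds on $z_k$. Every integer $J\ge0$ satisfies $J-1\le\binom J2$. Let $J$ be a sum of independent Bernoulli variables with means $\pi_{ik}$, $i\in g$, and take expectations. This yields

$$(n_{gk}-1)^+\le\sum_{\{i,j\}\subseteq g}\pi_{ik}\pi_{jk}.$$

Multiplying the right side by $f_g$ and summing over crews gives exactly $H(x_k)$. ∎

**Proof of Theorem 1.**

***Step 1: The lower bound.*** Consider an equilibrium with performance $y$ and wage bill $W$. Put $X=\|A\|=\sum_kX_k$, so that $X\ge R$. Solo contributions enter $\sum_iD_i$ once and pair contributions enter twice. Therefore

$$\bar d:=\sum_kd_k=2-\frac Xy<2 .$$

In the network model $H(x_k)=\frac{q\beta}2x_k^\top Gx_k\le bX_k^2$. Lemma 1 then gives

$$X_k^2\le p_k(2-\varepsilon d_k),\qquad (1-b)X_k^2\le p_k(1-\varepsilon d_k).\tag{5}$$

By Cauchy–Schwarz, the first inequality implies $X^2\le W(2K-\varepsilon\bar d)$.

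Suppose $b<1$. Then $1-\varepsilon d_k>0$ for every $k$. This follows from (5) if $X_k>0$, and from $d_k=0$ if $X_k=0$. Hence

$$(1-b)X^2\le\Big(\sum_k\sqrt{p_k(1-\varepsilon d_k)}\Big)^2\le W(K-\varepsilon\bar d).\tag{6}$$

For $J\in\{K,2K\}$, the ratio $X^2/(J-2\varepsilon+\varepsilon X/y)$ is strictly increasing in $X$, because $J\ge2\varepsilon$. We may therefore replace $X$ by $R$ and $\bar d$ by $d$ in both bounds. If $b\ge1$, the second term in the definition of $W_K$ is nonpositive. In either case $W\ge W_K(y)$.

***Step 2: The construction.*** Suppose $W=W_K(y)\le p$. Form $K$ divisions. In each, the worker in role $\tau\in\operatorname{supp}\mu$ has share $\mu_\tau$ and exerts effort $R\mu_\tau/K$. Performance is then $y$. Put

$$S=\frac{bR^2}{K^2},\qquad S'=\frac{qR}{K}+(K-1)S=\frac pK-S .$$

Thus $S$ is the output of the pairs within a division, and $S'$ is its solo output plus half of its output with other divisions. Choose $\lambda_1,\lambda_2\in[0,1]$ with

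$$\lambda_1S=\min\{S,\ W/K\},\qquad \lambda_1S+\lambda_2S'=W/K .$$

Credit a pair within a division to that division with probability $\lambda_1$. Credit a solo success to the worker's division with probability $\lambda_2$. Credit a pair that spans two divisions to each of them with probability $\lambda_2/2$. Then $p_k=W/K$.

Consider worker $i$, in role $\tau$ and division $k$. Since $(G\mu)_\tau=c$, his pairs with any one division produce $2S\mu_\tau$. It follows that

$$z_{ik}=\mu_\tau(p_k+\lambda_1S),\qquad D_i=\frac{\mu_\tau pd}{K}.$$

By (2),

$$N_{ik}=\frac{\mu_\tau}{K^2}\Big[(K-\varepsilon d)W+\min\{KW,\ bR^2\}\Big]=\frac{\mu_\tau R^2}{K^2},$$

so (1) holds. Also $z_{ik}/D_i\ge Kp_k/(pd)\ge p_k/p$, because $d<2\le K$. By Proposition 1(b), the profile is an equilibrium. This proves (a) and (b).

***Step 3: Existence of a maximum.*** We have

$$\frac{R^2}{2K}\le W_K(y)\le\frac{R^2}{2-d}=Ry\le y^2 .$$

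So $W_K(y)\le P(y)$ holds for small $y$ and fails for large $y$. By continuity there is a largest attainable $y$, and it satisfies $W_K(y)=p$. Since $bR^2<p$, equation (2) becomes

$$(1-b)R^2=(K-\varepsilon d)p,$$

and in particular $b<1$.

***Step 4: The structure of every maximizer.*** An organization that attains this $y$ has wage bill $p$, so every success is credited and paid out in full. All the inequalities leading from (3) to (6) must be equalities, and $X=R$.

It follows that $A/R$ is an optimal team, and hence $d_k=dX_k/R$. Equality in (6) gives $p_k=\lambda(1-\varepsilon d_k)$ for some $\lambda>0$. The second part of (5) then reads

$$\sqrt{1-b}\,X_k=\sqrt\lambda\,\Big(1-\frac{\varepsilon dX_k}{R}\Big).$$

This equation has only one solution, so $X_k=R/K$ for every $k$. Equality in $H(x_k)\le bX_k^2$ shows that $\mu_k=x_k/X_k$ is an optimal team.

Equality in $z_k\le p_k+\Delta_k$ requires $n_{gk}\ge1$ whenever $\theta_{gk}f_g>0$. The solo output of a worker with $a_i>0$ is credited to some account $k$, so $\pi_{ik}=1$ for that account. Equality in (3) and (4) shows that only workers with $\pi_{ik}=1$ hold account $k$, and that their efforts are proportional to their shares. Thus $a_i=\sigma_iR/K$.

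Finally, let $\tau$ be any role with $A_\tau>0$. Each number $(G\mu_k)_\tau$ is at most $c$, and their average is $(GA)_\tau/R=c$. So all of them equal $c$, which proves (c). ∎

**Proof of Corollary 1.** By (2), performance $y$ is attainable if and only if $R^2\le(K-\varepsilon d)p+bR^2$. Substitute $p=qR+bR^2$, and use $q\le\alpha$ and $\varepsilon\ge0$. The condition then implies

$$R\le K\alpha+\tfrac{K+1}{2}\alpha\beta cR,$$

that is, $R\le R_K$. At $y_K$ we have $q=\alpha$ and $\varepsilon=0$, and the condition holds with equality. ∎

The proofs of Theorems 2 and 3 compare templates whose credits differ slightly. The load is very sensitive to such changes when some role has little credit, so we truncate it. Given $L>0$, put $U=\sqrt{L/W}$ and

$$\psi(a,z)=\max_{0\le u\le U}\,(2ua-u^2z)=\begin{cases}a^2/z,&a\le Uz,\\ 2Ua-U^2z,&a\ge Uz.\end{cases}$$

The function $\psi$ is homogeneous of degree one, $2U$-Lipschitz in $a$, and $U^2$-Lipschitz in $z$. It is at most $\min\{a^2/z,\ 2Ua\}$. For a template, let $\Psi_L=\sum_\tau\psi(A_\tau,Z_\tau)$.

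**Lemma 2.** *If a template has $\Psi_L<L$, then some template has load at most $\Psi_L$. Its effort vector is obtained by setting some entries of $A$ to zero and multiplying the others by a common factor.*

*Proof.* Holding $A$ fixed, we may assume that the credits minimize $\Psi_L$. Ignore roles with $A_\tau=0$, which receive no credit. Let

$$Q=\{\tau:A_\tau\ge UZ_\tau\},\qquad Z(Q)=\sum_{\tau\in Q}Z_\tau .$$

Additional credit lowers $\Psi_L$ at rate $U^2$ for a role in $Q$, and at a strictly smaller rate for any other role. For $\tau\in Q$ we have $\psi(A_\tau,Z_\tau)\ge U^2Z_\tau$. Hence $U^2Z(Q)\le\Psi_L<U^2W$, and $\delta:=Z(Q)/W<1$.

We claim that every task meeting $Q$ is credited entirely to roles in $Q$. If part of such a task were credited to a role outside $Q$, moving some of it to a role in $Q$ would lower $\Psi_L$. If part were uncredited, we could give some of it to a role in $Q$. Should the budget $W$ bind, we would take the same amount from a role outside $Q$, and such credit exists because $Z(Q)<W$. This too would lower $\Psi_L$, which proves the claim.

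Now set the efforts in $Q$ to zero. By the claim, the other roles keep their credits, and $f$ falls by exactly $Z(Q)$. Since $W\le p$, the remaining output is at least $(1-\delta)p$. The remaining credits total at most $(1-\delta)W$. Outside $Q$ the truncation is inactive, so the remaining load is at most

$$\Psi_L-U^2Z(Q)=\Psi_L-\delta L\le(1-\delta)\Psi_L .$$

Multiplying efforts by $\gamma\ge1$ multiplies each $f_e$ by at least $\gamma$. So some $\gamma\le1/(1-\delta)$ restores $f=p$. Multiply the credits by the same $\gamma$. They remain feasible, and the load is multiplied by $\gamma$. The result is a template with load at most $\Psi_L$. ∎

Taking $L=\kappa$ in Lemma 2 shows that

$$\Psi_\kappa\ge\kappa\quad\text{for every template.}\tag{7}$$

Apply (7) to a template with $\|A\|=R$ and zero credits. This gives $\kappa\le2R\sqrt{\kappa/W}$, that is,

$$\kappa W\le4R^2.\tag{8}$$

By the definition of $R$, we also have $f(v)\le p$ for every $v\ge0$ with $\|v\|\le R$.

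**Proof of Theorem 2.** *Part (a).* Take an organization with $K$ accounts that attains $(y,W)$. We may assume $K\le\kappa$.

***Step 1: Build a template.*** For each crew $g$, account $k$, and member $i\in g$, give the role of $i$ the credit

$$\frac{\theta_{gk}f_g\,\pi_{ik}}{\max\{1,\ n_{gk}\}}$$

from the task of $g$. The credits from crew $g$ total at most $f_g\sum_k\theta_{gk}$, so this is a template. It satisfies $Z\le\widehat Z$ and

$$\sum_\tau(\widehat Z_\tau-Z_\tau)=\sum_k\Delta_k .$$

By (7), the Lipschitz bound with $U^2=\kappa/W$, and Lemma 1,

$$\kappa\le\sum_\tau\psi(A_\tau,\widehat Z_\tau)+\frac\kappa W\sum_k\Delta_k\le K+\frac\kappa W\sum_kH(x_k).\tag{9}$$

***Step 2: Bound the credit that is used repeatedly.*** Lemma 1 gives $\sum_kX_k^2\le rW$. Together with (8), this yields

$$\|A\|^2\le K\sum_kX_k^2\le r\kappa W\le4rR^2 .$$

Put $\gamma=4\sqrt r$, so that $\|A/\gamma\|\le R/2$. Let $x\ge0$ have $\|x\|=R/2$. The entries of $\nabla^2f$ are polynomials of degree at most $r-2$ with nonnegative coefficients, and every term in the Taylor expansion of $f(A/\gamma+x)$ is nonnegative. Hence

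$$\gamma^{2-r}H(x)\le\tfrac12x^\top\nabla^2f(A/\gamma)\,x\le f(A/\gamma+x)\le p .$$

By homogeneity and (8), every $x\ge0$ satisfies

$$H(x)\le\frac{4\gamma^{r-2}p\,\|x\|^2}{R^2}\le\frac{16\gamma^{r-2}p\,\|x\|^2}{\kappa W}.$$

Summing over the $x_k$ gives $\sum_kH(x_k)\le16r\gamma^{r-2}p/\kappa=(16r)^{r/2}p/\kappa$.

If $r=2$, the Hessian is constant and $H(x)\le f(x)\le p$ when $\|x\|=R$. Then $H(x)\le p\|x\|^2/R^2$ for all $x\ge0$, and the same calculation gives $8p/\kappa$. In both cases (9) yields $\kappa\le K+C_r/s$.

*Part (b).* We prove the claim for any template $(A,t)$ with finite load $\kappa'$ and any integer $M\ge\kappa'+r$. Put $\eta=r/M$ and

$$t'_{\tau e}=(1-\eta)t_{\tau e}+\eta s\,\frac{f_e(A)}{|e|}.$$

These credits also form a template, since they are a convex combination of two feasible choices. Writing $\bar D_\tau=\sum_{e\ni\tau}f_e(A)$, their role totals satisfy

$$Z'_\tau\ge(1-\eta)Z_\tau+\frac sM\bar D_\tau .$$

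Form $M$ divisions, each with one worker in every role with $A_\tau>0$, and let that worker exert effort $A_\tau/M$. When a crew succeeds at a task $e$ with $f_e(A)>0$, select its member in role $\tau$ with probability $t'_{\tau e}/f_e(A)$ and credit his division. By symmetry, $p_k\le W/M$. For worker $i$ in role $\tau$ and division $k$, we have $D_i=\bar D_\tau/M$ and $z_{ik}\ge Z'_\tau/M$. Therefore

$$N_{ik}\ge\frac{Z'_\tau}{M}-\frac{s\bar D_\tau}{M^2}\ge\frac{(1-\eta)Z_\tau}{M}>0,\qquad \frac{z_{ik}}{D_i}\ge\frac sM\ge\frac{p_k}{p}.$$

Give this worker the share

$$\sigma_{ik}=\frac{(A_\tau/M)^2}{N_{ik}}\le\frac{A_\tau^2}{(M-r)Z_\tau}.$$

The shares in each account sum to at most $\kappa'/(M-r)\le1$. By Proposition 1(b), the profile is an equilibrium. Its performance is $y$, and its wage bill is at most $\sum_kp_k\le W$. ∎

**Proof of Theorem 3.** All implied constants depend only on $r$, and we take $m$ large in terms of $r$. Let $(A,t)$ be an optimal template and put $X=\|A\|$. Then $X^2\le\kappa W\le4R^2$.

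***Step 1: Bound the coefficients.*** Evaluating $f$ at the vector with entries $R/|e|$ on $e$ and zero elsewhere gives

$$qw_e\le p\,(|e|/R)^{|e|}\le p\,(2r/X)^{|e|}.$$

Let $\lambda_{\tau e}=t_{\tau e}/f_e(A)$, or zero if $f_e(A)=0$. Define

$$h_\tau(v)=\sum_{e\ni\tau}\lambda_{\tau e}\,qw_e\prod_{\tau'\in e\setminus\{\tau\}}v_{\tau'},\qquad B(v)=\sum_\tau v_\tau h_\tau(v).$$

At efforts $v$, the credits $\lambda_{\tau e}f_e(v)$ give role $\tau$ a total of $v_\tau h_\tau(v)$. We have $B(A)\le W$ and $\sum_{\tau:A_\tau>0}A_\tau/h_\tau(A)=\kappa$.

As functions of $v/X$, the polynomials $f/p$, $B/p$, and $Xh_\tau/p$ are multi-affine of degree at most $r$, with coefficients in $[0,(2r)^r]$. On the nonnegative unit $\ell_1$ ball, the squarefree monomials of degree $j$ sum to at most $1/j!$. So these polynomials and their first partial derivatives are $O(1)$ there.

***Step 2: Sample.*** Draw $m$ roles independently from the distribution $A/X$. Let $V_\tau$ be $X/m$ times the number of draws of $\tau$. For each polynomial in Step 1, the expected value at $V$ differs from the value at $A$ by $O(1/m)$, because a squarefree monomial of degree $j$ has its expectation multiplied by $m(m-1)\cdots(m-j+1)/m^j$. Changing one draw changes the value by $O(1/m)$.

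By the Efron–Stein inequality, a function of $m$ independent variables that changes by at most $\delta$ when one variable changes has variance at most $m\delta^2/2$. So each polynomial has expected absolute error $O(m^{-1/2})$. The same holds if one draw is omitted. Since $h_\tau$ does not depend on $v_\tau$, we may condition on a draw being $\tau$ when estimating $h_\tau(V)$. It follows that

$$\xi:=|f(V)-p|+|B(V)-B(A)|+\sum_\tau V_\tau\,|h_\tau(V)-h_\tau(A)|$$

has expectation $O(p/\sqrt m)$.

Take $L=2\kappa$, so that $UX\le\sqrt2\,\kappa$. The quantity

$$\Psi^0=\sum_\tau\psi\big(V_\tau,\ V_\tau h_\tau(A)\big)=\sum_\tau V_\tau\,\psi\big(1,\ h_\tau(A)\big)$$

is an average of $m$ independent variables with values in $[0,2UX]$ and mean at most $\kappa$. Hence $\mathbb E(\Psi^0-\kappa)^+=O(\kappa/\sqrt m)$. Fix an outcome for which

$$\frac\xi p+\frac{(\Psi^0-\kappa)^+}{\kappa}=O(m^{-1/2}).$$

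***Step 3: Restore feasibility.*** Multiply $V$ by a factor $1+O(m^{-1/2})$ to obtain $V'$ with $f(V')=p$. Assign the credits $\lambda_{\tau e}f_e(V')$. Their total is at most $W+O(p/\sqrt m)$, and we reduce them proportionally if it exceeds $W$.

The result is a template. Its efforts are within $O(X/\sqrt m)$ of $V$, and its role credits are within $O(p/\sqrt m)$ of $(V_\tau h_\tau(A))_\tau$, both in $\ell_1$. By the Lipschitz bounds on $\psi$,

$$\Psi_L\le\Psi^0+O\Big(\frac{UX+U^2p}{\sqrt m}\Big)\le\kappa\Big(1+O\Big(\frac1{s\sqrt m}\Big)\Big).$$

For $C_r'$ large enough, this is at most $(1+\zeta)\kappa<L$. Lemma 2 gives a template with load at most $(1+\zeta)\kappa$. Its effort vector is proportional to the sample counts with some entries set to zero. The construction in the proof of Theorem 2(b) turns this template into the required organization. ∎
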